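\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Analytic singular integrals on self-similar sets]{On the
unboundedness of singular integrals with analytic kernels on
self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a $t$-dimensional self-similar set which satisfies the open
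set condition and spans $\R^d$. We ask whether a singular integral with
a non-zero real analytic kernel, homogeneous of degree $-t$, can be
bounded on $L^2(\HH^t|_E)$. We prove that such a kernel exists if and
only if an open part of $E$ is a union of parallel line segments. For
all other sets, including every separated self-similar set, the maximal
singular integral of $\HH^t|_E$ is infinite almost everywhere for each
of these kernels.
\end{abstract}

\maketitle

\section{Introduction}

Our setting is that of Hutchinson \cite{hu}. Finitely many contracting
similarities of $\R^d$ determine a compact invariant set $E$. If they
satisfy the open set condition and $t$ is the Hausdorff dimension of
$E$, then $\mu=\HH^t|_E$ gives mass comparable to $r^t$ to small balls
of radius $r$ centred on $E$. A kernel which is homogeneous of degree
$-t$ is therefore critical for $\mu$: each scale may contribute the same
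amount to the corresponding singular integral, and only cancellation can
make the operator bounded. The problem is to decide whether this much
cancellation is possible on a fractal. A smooth kernel may simply vanish
in all the directions determined by $E$, so the natural class for the
problem is that of real analytic kernels.

For the Riesz kernel $x/|x|^{t+1}$ much is known even without
self-similarity. Boundedness on an Ahlfors regular set forces $t$ to be
an integer (Vihtil\"a \cite{vi}), and it forces rectifiability when
$t=1$ (Mattila, Melnikov and Verdera \cite{mmv}) or $t=d-1$ (Nazarov,
Tolsa and Volberg \cite{ntv}). These results depend on the particular
kernel. Jaye and Nazarov \cite{jn} found a purely unrectifiable measure
for which the analytic kernel $\bar z/z^2$ gives a bounded operator.
Chousionis and Mattila \cite{cm} pointed out that unboundedness on
self-similar sets was not known for general homogeneous kernels, and
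they gave a sufficient condition for it, which has to be verified for
the set and the kernel at hand. The work closest to ours is that of
Chousionis and Urba\'nski \cite{cu}. Under separation assumptions they
extended this criterion, showed that the kernels giving unbounded
operators are dense in the $C^r$ topology, and proved that for real
analytic kernels the principal values fail to exist almost everywhere.
The last result does not decide the problem, because David \cite{da} and
Chousionis \cite{ch} have constructed bounded Calder\'on--Zygmund
operators without principal values on self-similar Cantor sets. In this
note we prove unboundedness for every non-zero analytic kernel, with
arbitrary rotations and under the open set condition alone, unless $E$
is locally a union of parallel segments. For those sets the conclusion
is false.

Several of our tools have a history. Tangent measures were applied to
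singular integrals in \cite{vi}, and Mattila's rigidity theorem was
combined with analyticity in \cite{cu}. The blow-ups below are those of
Strichartz \cite{st}, and Lemma \ref{lem:local} is a Liv\v sic type
argument. Unique continuation by means of the branching of a non-integer
power goes back to the work on antilocal operators; see
\cite{sg,li,gr}. Lemma \ref{lem:finite} uses the neighbour maps of Bandt
and Graf \cite{bg} and is in the spirit of Kenyon's rigidity theorem for
tilings \cite{ke}.

We now fix the notation. Let $I$ be a finite set with at least two
elements and let $\fii_i(x)=r_iO_ix+a_i$, $i\in I$, where $0<r_i<1$ and
$O_i$ is orthogonal. For a word $\iii=i_1\cdots i_n$ we write
$\fii_\iii=\fii_{i_1}\circ\cdots\circ\fii_{i_n}$, and $r_\iii$ and
$O_\iii$ are the ratio and the orthogonal part of this map. The closure
$G$ of the set of all $O_\iii$ is a compact group. The
\emph{self-similar set} is the non-empty compact set
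$E=\bigcup_i\fii_i(E)$. An infinite word $\iii$ is an \emph{address} of
$x\in E$ if $x\in\fii_{\iii|_n}(E)$ for all its initial words $\iii|_n$.
Unless otherwise stated, we make two assumptions.
\begin{itemize}
  \item[(1)] The \emph{open set condition} holds: there is a non-empty
  open set $U$ such that the sets $\fii_i(U)$ are disjoint subsets of
  $U$.
  \item[(2)] The set $E$ is not contained in an affine hyperplane.
\end{itemize}
By Schief \cite{sc} we may take $U$ to be bounded and to meet $E$. By
\cite{hu} we have $E\subset\overline U$, $\sum_ir_i^t=1$ and
$\mu=\sum_ir_i^t(\fii_i)_*\mu$, and $\mu$ is Ahlfors regular. In
particular,
\begin{equation} \label{eq:osc}
  E\cap\fii_\iii(U)=\fii_\iii(E\cap U)
\end{equation}
for every word $\iii$. There is a word $\jjj$ with
$\fii_\jjj(E)\subset U$. Almost every address, with respect to the
product of the weights $r_i^t$, contains this word, and so
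$\mu(E\setminus U)=0$. Mattila's theorem \cite{ma} (see also \cite{ka})
states that under (1) and (2)
\begin{equation} \label{eq:mattila}
  \mu(M)=0\quad\text{for every $C^1$ hypersurface } M\subset\R^d.
\end{equation}
The zero set of a non-zero analytic function on a ball is covered by
countably many hypersurfaces. Hence an analytic function on a ball $B$
centred on $E$ vanishes identically if it vanishes on $E\cap B$. Here
and below balls are open.

We call $E$ \emph{cylindrical} if there are a ball $B$ centred on $E$, a
vector $v\ne0$ and a set $F=F+\R v$ such that $E\cap B=F\cap B$. If
$t=d$, then for each $n$ the sets $\fii_\iii(U)$, $\iii\in I^n$, fill $U$
up to a Lebesgue null set. In this case $U\subset E$, and $E$ is
cylindrical.

For a left-infinite word $\omega=\cdots\omega_2\omega_1$ we put
$\omega|_n=\omega_n\cdots\omega_1$. Let $\Omega$ be the set of those
$\omega$ for which the increasing sets $\fii_{\omega|_n}^{-1}(U)$ cover
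$\R^d$. This is the case whenever a word $\jjj$ with
$\fii_\jjj(E)\subset U$ occurs in $\omega$ infinitely often. Thus
$\Omega$ has full measure for the product $\mathbb P$ of the weights
$r_i^t$. The \emph{blow-up} associated with $\omega\in\Omega$ is
\[
  E_\omega=\bigcup_{n=1}^\infty\fii_{\omega|_n}^{-1}(E),\qquad
  \mu_\omega=\HH^t|_{E_\omega}.
\]
By \eqref{eq:osc}, the set $E_\omega$ coincides with
$\fii_{\omega|_n}^{-1}(E)$ in $\fii_{\omega|_n}^{-1}(U)$. It is therefore
closed and Ahlfors regular, with constants independent of $\omega$, and
$\mu_\omega=\mu$ in $U$. Note also that
$E_{\omega\iii}=\fii_\iii^{-1}(E_\omega)$.

Let $\TT_\omega$ consist of the maps
$\fii_{\omega|_n}^{-1}\circ\fii_\iii$, where $n\ge1$ and $\iii$ is a
word with $r_\iii\le r_{\omega|_n}$, no proper initial word of which
satisfies this inequality. The identity belongs to $\TT_\omega$, all the
ratios lie in $(\min_ir_i,1]$, and the sets $\Phi(U)$,
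$\Phi\in\TT_\omega$, are pairwise disjoint. Moreover,
\begin{equation} \label{eq:tiles}
  \mu_\omega=\sum_{\Phi\in\TT_\omega}\HH^t|_{\Phi(E)}
  \qquad\text{and}\qquad
  \Phi(U)\cap\Psi(E)=\emptyset
\end{equation}
for distinct $\Phi,\Psi\in\TT_\omega$. We write $\TT_\omega(R)$ for the
set of $\Phi\in\TT_\omega$ such that $\Phi(E)$ meets $B(0,R)$. Comparing
volumes, we see that its cardinality is bounded independently of
$\omega$.

An \emph{analytic kernel} is a real analytic function $k$ on
$\R^d\setminus\{0\}$ such that $k(sx)=s^{-t}k(x)$ for $s>0$. We do not
assume that $k$ is odd. We set
\[
  T_{k,\eps}f(x)=\int_{|x-y|>\eps}k(x-y)f(y)\,d\mu(y),\qquad
  T_k^*f(x)=\sup_{\eps>0}|T_{k,\eps}f(x)|,
\]
and we say that $T_k$ is \emph{bounded} if the operators $T_{k,\eps}$
are uniformly bounded on $L^2(\mu)$. By Cotlar's inequality $T_k^*$ is
then bounded as well (see \cite[Chapter 2]{to}), so that $T_k^*1<\infty$
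almost everywhere.

If $\sigma$ is a signed measure with
\begin{equation} \label{eq:growth}
  |\sigma|\bigl(B(x,r)\bigr)\le Cr^t\qquad\text{for all $x\in\R^d$ and
  $r>0$},
\end{equation}
then $\nabla k*\sigma(x)=\int\nabla k(x-y)\,d\sigma(y)$ converges
absolutely outside $\spt\sigma$, and the part $|x-y|>R$ of the integral
is $O(1/R)$. This function is real analytic outside $\spt\sigma$, since
$k$ has a homogeneous holomorphic extension to a conic neighbourhood of
$\R^d\setminus\{0\}$. If $t<d$, then $k$ is locally integrable, and its
Fourier transform $\widehat k$ is homogeneous of degree $t-d$ and real
analytic outside the origin. Indeed, analyticity on the sphere means
exponential decay of the expansion in spherical harmonics, and the
Fourier transform multiplies the term of degree $j$ by a constant times
$i^{-j}\Gamma(\frac{j+d-t}2)/\Gamma(\frac{j+t}2)$.

Finally, we need four facts on the wave front set $\WF(f)$ of a tempered
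distribution; see H\"ormander \cite[8.1.3, 8.1.7, 18.1.28 and
26.1.1]{ho}. If $q$ is smooth and positively homogeneous on
$\R^d\setminus\{0\}$, we let $q(D)$ be the Fourier multiplier obtained
by cutting $q$ off smoothly near the origin. It differs from a properly
supported pseudodifferential operator by convolution with a Schwartz
function.
\begin{itemize}
  \item[(W1)] If $f$ has compact support, then $\widehat f$ decays
  rapidly in every closed cone containing no direction of $\WF(f)$.
  \item[(W2)] If $\widehat f$ is supported in a closed cone $Z$, then
  $\WF(f)\subset\R^d\times Z$.
  \item[(W3)] We have $\WF(q(D)f)\subset\WF(f)\subset
  \WF(q(D)f)\cup(\R^d\times\{q=0\})$.
  \item[(W4)] Suppose $q$ is real, $q(\xi)=0$ and $v=\nabla q(\xi)\ne0$.
  If the line $(x+\R v)\times\{\xi\}$ misses $\WF(q(D)f)$, then it either
  misses $\WF(f)$ or is contained in it.
\end{itemize}

\section{Main result}

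We shall prove the following dichotomy.

\begin{theorem} \label{thm:main}
  Suppose $E\subset\R^d$ is a self-similar set which satisfies the open
  set condition and is not contained in an affine hyperplane. If $E$ is
  not cylindrical, then for every analytic kernel $k\not\equiv0$
  \[
    \sup_{\eps>0}\biggl|\int_{|x-y|>\eps}k(x-y)\,d\mu(y)\biggr|=\infty
    \qquad\text{for $\mu$-almost every }x,
  \]
  and $T_k$ is not bounded. If $E$ is cylindrical, then there is $v\ne0$
  such that $T_k$ is bounded for $k(x)=\langle x,v\rangle|x|^{-t-1}$.
\end{theorem}

In the first case the principal values also fail to exist almost
everywhere, which extends the theorem of \cite{cu}. The Sierpi\'nski
gasket and carpet belong to this case, since every ball centred on them
contains the closure of a bounded component of the complement. So does
every set without line segments. Assumption (2) costs nothing, because
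the system may be restricted to the affine hull of $E$, which meets $U$.
This gives the following answer, valid in particular whenever the sets
$\fii_i(E)$ are disjoint.

\begin{corollary}
  Suppose $E$ satisfies the open set condition and contains no line
  segment, and let $V$ be the linear span of $E-E$, which may be a proper
  subspace. For an analytic kernel $k$ the operator $T_k$ is bounded if
  and only if $k$ vanishes on $V\setminus\{0\}$.
\end{corollary}

The proof has three stages. We first give criteria for $E$ to be
cylindrical. Next we show that if $T_k^*1$ is finite on a set of positive
measure, then the field which the rest of a blow-up creates near a point
of $E$ is the same for all blow-ups. Finally we prove that only
cylindrical sets can have this property.

\begin{lemma} \label{lem:hull}
  There is a word $\hhh$ such that $\fii_\hhh(E)$ is contained both in
  $U$ and in the interior of the convex hull of $E$.
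\end{lemma}

\begin{proof}
  The widths of $E$ are bounded below. Hence there is $\theta>0$ such
  that each set $C$ of unit vectors with diameter less than $\theta$
  admits a word $\jjj$ with the following property: no point of
  $\fii_\jjj(E)$ maximizes $\langle\cdot,e\rangle$ on $E$ for any
  $e\in C$. It suffices to take a small piece containing a minimizer for
  one $e\in C$. Cover the unit sphere by such sets $C_1,\ldots,C_m$.
  Having chosen $\iii=\jjj_1\cdots\jjj_{l-1}$, let $\jjj_l$ be a word
  corresponding to $O_\iii^{-1}C_l$. If
  $x\in\fii_{\jjj_1\cdots\jjj_m}(E)$ maximized $\langle\cdot,e\rangle$ on
  $E$ for some $e\in C_l$, then $\fii_\iii^{-1}(x)\in\fii_{\jjj_l}(E)$
  would maximize $\langle\cdot,O_\iii^{-1}e\rangle$ on $E$. So every such
  $x$ is interior to the convex hull. We obtain $\hhh$ by appending a
  word $\jjj$ with $\fii_\jjj(E)\subset U$.
\end{proof}

We place the origin at the fixed point of $\fii_\hhh$ and fix a ball
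$B_0=B(0,\delta)$, $\delta<1$, whose closure lies in $U$. Let
$\omega^0=\cdots\hhh\hhh\in\Omega$. The set $E_{\omega^0}$ contains all
the sets $\fii_\hhh^{-n}(E)$, and therefore
\begin{equation} \label{eq:nohalf}
  E_{\omega^0}\text{ is not contained in any half-space.}
\end{equation}

\begin{lemma} \label{lem:discrete}
  \textup{(a)} The set $E$ is cylindrical if and only if
  $E_\omega+\R v=E_\omega$ for some $\omega\in\Omega$ and $v\ne0$.

  \textup{(b)} If $E$ is not cylindrical, then the identity has a compact
  neighbourhood $N$ in the group of similarities such that
  $B_0\subset\gamma(U)$ and $\gamma(E)\cap B_0\ne E\cap B_0$ for all
  $\gamma\in N\setminus\{\id\}$.
\end{lemma}

\begin{proof}
  Suppose that an affine vector field $Y$ has no zeros in an open set
  $W\subset U$ meeting $E$, and that its flow satisfies $e^{sY}x\in E$
  for $x\in E\cap W$ and $|s|<s_0$. Choose $\iii$ with
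  $\fii_\iii(E)\subset W$, let $p$ be the fixed point of $\fii_\iii$ and
  put $\omega=\cdots\iii\iii$. For $y\in E_\omega$, $s\in\R$ and large
  $n$, the set $E_\omega$ contains the point
  \[
    \fii_\iii^{-n}\bigl(e^{sr_\iii^nY}\fii_\iii^n(y)\bigr)
    =y+sO_\iii^{-n}Y(p)+o(1).
  \]
  Along a subsequence $O_\iii^n\to\id$, and so
  $E_\omega+\R Y(p)=E_\omega$. With a constant field this proves the
  ``only if'' part of (a), as $E\cap U$ is dense in $E$. The converse
  holds because $E_\omega\cap U=E\cap U$.

  If the conclusion of (b) fails, there are similarities
  $\gamma_n\to\id$, $\gamma_n\ne\id$, with
  $\gamma_n(E)\cap B_0=E\cap B_0$. Passing to a subsequence, we write
  $\gamma_n=e^{\eps_nY_n}$, where $\eps_n\searrow0$ and the affine fields
  $Y_n$ converge to $Y\ne0$. By \eqref{eq:mattila} there is a point of
  $E\cap B_0$ at which $Y$ does not vanish. For $x\in E$ near this point
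  and for small $|s|$, the points $\gamma_n^j(x)$ with
  $|j|\le|s|/\eps_n$ stay in $B_0$, and hence in $E$. Thus
  $e^{sY}x\in E$, and $E$ is cylindrical by the first paragraph.
\end{proof}

Until the final proof of Theorem \ref{thm:main} we assume that $t<d$.
Then $\mu$ is singular, and the cone
\[
  \Gamma=\{\xi\ne0:(x,\xi)\in\WF(\mu)\text{ for some }x\in U\}
\]
is not empty. If $x\in U$ and $(x,\xi)\in\WF(\mu)$, then
$(\fii_\iii(x),O_\iii\xi)\in\WF(\mu)$ by \eqref{eq:osc}. Given
$y\in E\cap U$ and $g\in G$, we can make $\fii_\iii(x)\to y$ and
$O_\iii\to g$ by appending suitable words to the initial words of an
address of $y$. As the wave front set is closed, $(y,g\xi)\in\WF(\mu)$.
It follows that $\Gamma$ is the fibre of $\WF(\mu)$ over every point of
$E\cap U$, and that it is $G$-invariant and closed in
$\R^d\setminus\{0\}$. Consequently
\begin{equation} \label{eq:wf}
  \WF(\mu_\omega)=E_\omega\times\Gamma\qquad\text{for all }
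  \omega\in\Omega.
\end{equation}

\begin{lemma} \label{lem:cone}
  Let $d\ge2$. If a positively homogeneous real analytic function
  $a\not\equiv0$ on $\R^d\setminus\{0\}$ vanishes on $\Gamma$, then $E$
  is cylindrical.
\end{lemma}

\begin{proof}
  Write $\nu=\mu_{\omega^0}$ and choose $\psi\in C_c^\infty(U)$ equal to
  $1$ near the origin. The measures $(\psi\circ\fii_\hhh^n)\nu$ converge
  to $\nu$ as tempered distributions, and their Fourier transforms are
  \[
    r_\hhh^{-nt}\,\widehat{\psi\mu}(r_\hhh^{-n}O_\hhh^n\xi).
  \]
  By (W1) and the $G$-invariance of $\Gamma$, these tend to zero locally
  uniformly outside $\Gamma\cup\{0\}$. Hence
  $\spt\widehat\nu\subset\Gamma\cup\{0\}$.

  Since $a$ is analytic, not all of its derivatives vanish on $\Gamma$.
  So the real or imaginary part $q$ of some derivative of $a$, possibly
  of order zero, vanishes on $\Gamma$ and satisfies
  $v=\nabla q(\xi_0)\ne0$ at some $\xi_0\in\Gamma$. The distribution
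  $\widehat\nu$ has finite order, so it is annihilated by a high power of
  any smooth function vanishing on its support. Thus $q(D)^n\nu=0$ for
  some $n$.

  Let $x\notin E_{\omega^0}$ and $L=(x+\R v)\times\{\xi_0\}$. By (W3) the
  point $(x,\xi_0)$ lies in none of the sets $\WF(q(D)^j\nu)$. The line
  $L$ misses this set for $j=n$, and then by (W4) also for
  $j=n-1,\ldots,0$. Now \eqref{eq:wf} shows that $x+\R v$ misses
  $E_{\omega^0}$. Therefore $E_{\omega^0}+\R v=E_{\omega^0}$.
\end{proof}

We come to the second stage. From here on $k\not\equiv0$ is a real
valued analytic kernel. We say that $k$ is \emph{local on $E$} if
\begin{equation} \label{eq:local}
  \nabla k*(\mu_\omega-\mu_\eta)=0\quad\text{in }B_0\qquad
  \text{for all }\omega,\eta\in\Omega.
\end{equation}
By analyticity, the same identity then holds in every connected open set
which contains the origin and in which $\mu_\omega=\mu_\eta$.

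\begin{lemma} \label{lem:local}
  If $T_k^*1<\infty$ on a set of positive $\mu$-measure, then $k$ is
  local on $E$.
\end{lemma}

\begin{proof}
  Let $T_k^*1\le M$ on a Borel set $A\subset E$ with $\mu(A)>0$. Fix a
  smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,1]$ and
  $\chi=1$ on $[2,\infty)$, and put $k^g_\eps(x)=\chi(|x|/\eps)k(gx)$ for
  $g\in G$. The function $k^{\id}_\eps*\mu$ is an average of the
  functions $T_{k,s}1$, so its absolute value is at most $M$ on $A$.

  By the martingale convergence theorem there are words $\iii_n$ with
  $\mu(E\setminus\fii_{\iii_n}^{-1}(A))\to0$, and we may assume that
  $O_{\iii_n}\to g_0$. Fix a word $\jjj$, a point $x\in E\cap U$, and
  numbers $0<\eps<\rho$ with $B(x,3\rho)\subset U$. Since also
  $\mu(E\setminus\fii_{\iii_n\jjj}^{-1}(A))\to0$, there are $x_n\in E$
  with $x_n\to x$ and $\fii_{\iii_n\jjj}(x_n)\in A$. Homogeneity and
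  \eqref{eq:osc} give $|(k^g_\eps-k^g_\rho)*\mu(x_n)|\le2M$ for
  $g=O_{\iii_n\jjj}$ and large $n$. Hence
  \[
    |(k^g_\eps-k^g_\rho)*\mu(x)|\le2M
  \]
  for $g=g_0O_\jjj$, and by density for all $g\in G$. It follows that the
  Borel function
  \[
    b(x,g)=\limsup_{\eps\searrow0}k^g_\eps*\mu(x)
  \]
  is finite on $(E\cap U)\times G$. A change of variables shows that on
  this set
  \begin{equation} \label{eq:cocycle}
    b(\fii_\iii(x),g)=b(x,gO_\iii)+h_\iii(x,gO_\iii),
  \end{equation}
  where
  \[
    h_\iii(x,g)=\int_{\fii_\iii^{-1}(E)\setminus E}
    k\bigl(g(x-z)\bigr)\,d\HH^t(z).
  \]
  The domain of integration does not meet $U$.

  Let $dg$ be the Haar measure of $G$. We claim that
  \begin{equation} \label{eq:osc0}
    \sum_{\iii\in I^n}r_\iii^t\iiint
    \min\bigl\{1,|b(\fii_\iii(x),g)-b(\fii_\iii(y),g)|\bigr\}
    \,d\mu(x)\,d\mu(y)\,dg\to0
  \end{equation}
  as $n\to\infty$. This is clear if $b$ is replaced by a continuous
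  function on $E\times G$. Because
  $\mu=\sum_{\iii\in I^n}r_\iii^t(\fii_\iii)_*\mu$, approximating $b$ in
  measure by such functions causes an error which is small uniformly in
  $n$. This proves the claim.

  For $\omega\in\Omega$, the differences
  $h_{\omega|_n}(x,g)-h_{\omega|_n}(y,g)$ converge to the absolutely
  convergent integral
  \[
    H_\omega(x,y,g)=\int\bigl[k\bigl(g(x-z)\bigr)-k\bigl(g(y-z)\bigr)
    \bigr]\,d(\mu_\omega-\mu)(z),
  \]
  which is continuous on $U\times U\times G$. Insert \eqref{eq:cocycle}
  in \eqref{eq:osc0}, use the invariance of $dg$, and write the sum as an
  integral with respect to $\mathbb P$. By Fatou's lemma there is a set
  $\Omega'\subset\Omega$ of full measure such that for
  $\omega\in\Omega'$
  \[
    H_\omega(x,y,g)=b(y,g)-b(x,g)\qquad\text{for almost all }(x,y,g).
  \]
  The right-hand side does not depend on $\omega$. By continuity,
  $H_\omega(x,0,\id)=H_\eta(x,0,\id)$ for all $x\in E\cap U$ and
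  $\omega,\eta\in\Omega'$. Both functions are analytic in $x\in B_0$, so
  by \eqref{eq:mattila} they agree in $B_0$. Differentiation gives
  \eqref{eq:local} for $\omega,\eta\in\Omega'$.

  For an arbitrary $\omega\in\Omega$ and any $n$, there is
  $\omega'\in\Omega'$ with $\omega'|_n=\omega|_n$. Then
  $\mu_\omega=\mu_{\omega'}$ in $\fii_{\omega|_n}^{-1}(U)$. These sets
  exhaust $\R^d$, so $\nabla k*(\mu_\omega-\mu_{\omega'})\to0$ in $B_0$
  as $n\to\infty$. Thus \eqref{eq:local} holds on all of $\Omega$.
\end{proof}

It remains to show that a local kernel can exist only on a cylindrical
set. When $t\le d-1$ the blow-ups do not separate $\R^d$, and
\eqref{eq:local} can be continued analytically to the whole complement
of their union. For larger $t$ the continuation may be stopped by the
blow-ups themselves. The next three lemmas deal with this difficulty,
using the fact that $t$ is then not an integer. We write $x=(x',x_d)$.

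\begin{lemma} \label{lem:half}
  Suppose that $d\ge2$ and $t$ is not an integer. Let $\lambda$ be a
  signed measure which satisfies \eqref{eq:growth}. If both $\lambda$ and
  $\nabla k*\lambda$ vanish in an open half-space, then $\widehat\lambda$
  is supported in the zero set of a non-zero homogeneous polynomial.
\end{lemma}

\begin{proof}
  We may assume that the half-space is $\{x_d<0\}$. The distribution
  $\partial_dk$ is the sum of a compactly supported distribution and a
  smooth function of size $O((1+|x|)^{-t-1})$. Hence
  $f=\partial_dk*\lambda$ is a tempered distribution, supported in
  $\{x_d\ge0\}$, and it is the limit of
  $\partial_dk*(\lambda|_{B(0,R)})$ as $R\to\infty$. It follows that
  \begin{equation} \label{eq:mult}
    \widehat f=m\widehat\lambda\quad\text{in }\R^d\setminus\{0\},
    \qquad\text{where } m(\xi)=i\xi_d\widehat k(\xi).
  \end{equation}
  The function $m\not\equiv0$ is analytic and homogeneous of the
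  non-integer degree $\alpha=t+1-d$. The functions
  $\zeta\mapsto m(\pm\zeta,\pm1)$ extend holomorphically to a
  neighbourhood of $0$ in $\mathbb C^{d-1}$. Put
  \[
    c(\zeta)=m(\zeta,1)-e^{i\pi\alpha}m(-\zeta,-1).
  \]
  If $c\equiv0$, then $m(\xi)=e^{i\pi\alpha}m(-\xi)$ in an open cone, and
  hence in the connected set $\R^d\setminus\{0\}$. Applying this twice
  gives $m=e^{2\pi i\alpha}m$, which is impossible. So the Taylor series
  of $c$ has a first non-zero homogeneous term $P$. We show that
  $\widehat\lambda=0$ in $Q\times\R$ for every ball $Q\subset\R^{d-1}$ on
  whose closure $P$ has no zeros.

  Let $u$ be a tempered distribution supported in $\{x_d\ge0\}$. For
  $\im\tau<0$ define a distribution $\widehat u_\tau$ on $Q$ by
  \[
    \langle\widehat u_\tau,\psi\rangle
    =\bigl\langle u,\widehat\psi(x')e^{-i\tau x_d}\bigr\rangle,
    \qquad\psi\in C_c^\infty(Q),
  \]
  where the exponential is cut off for $x_d<-1$. This depends
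  holomorphically on $\tau$. As a distribution in $(\xi',s)$, the family
  $\widehat u_{s-i\eps}$ is the Fourier transform of $e^{-\eps x_d}u$,
  and so it converges to $\widehat u$ as $\eps\searrow0$.

  Take $R$ large. For $\xi'\in Q$, $|\tau|>R$ and $\im\tau\le0$ set
  \[
    m_+(\xi',\tau)=\tau^\alpha m(\xi'/\tau,1),\qquad
    m_-(\xi',\tau)=e^{i\pi\alpha}\tau^\alpha m(-\xi'/\tau,-1),
  \]
  with $-\pi\le\arg\tau\le0$. By homogeneity, $m_\pm=m$ when $\tau$ is
  real and $\pm\tau>R$. For $\psi\in C_c^\infty(Q)$, the function
  \[
    \tau\mapsto\bigl\langle\widehat f_\tau-m_\pm(\cdot,\tau)
    \widehat\lambda_\tau,\psi\bigr\rangle
  \]
  is holomorphic in the connected set $\{|\tau|>R,\ \im\tau<0\}$. By
  \eqref{eq:mult}, its distributional boundary value on the half-line
  $\pm\tau>R$ is zero. It therefore vanishes identically. Subtracting the
  two identities, we obtain
  \[
    c(\xi'/\tau)\,\widehat\lambda_\tau=0\quad\text{in }Q.
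  \]
  Since $c(\xi'/\tau)=\tau^{-\deg P}(P(\xi')+O(1/|\tau|))$, we have
  $\widehat\lambda_\tau=0$ for large $|\tau|$, and hence for all $\tau$
  in the lower half-plane. Letting $\im\tau\nearrow0$ completes the
  proof.
\end{proof}

For a similarity $\Theta$ with ratio $r$ we write
$\Theta^*\sigma=r^{-t}(\Theta^{-1})_*\sigma$. This operation preserves
\eqref{eq:growth} together with its constant.

\begin{lemma} \label{lem:boundary}
  Suppose that $d\ge2$ and $t$ is not an integer. Let $\sigma_n$ satisfy
  \eqref{eq:growth} uniformly, and let $B_n$ be balls of a fixed radius
  such that $\sigma_n=0$ and $|\nabla k*\sigma_n|\le C$ in $B_n$. Let
  $\Theta_n$ be similarities, with ratios tending to zero, such that
  $\Theta_n(E)$ meets $\partial B_n$. Assume that $\Theta_n^*\sigma_n$
  converges weakly to $\lambda$ and that, for some similarity $\gamma$,
  we have $\lambda=\pm\HH^t|_{\gamma(E)}$ near a point of
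  $\gamma(E\cap U)$. Then $E$ is cylindrical.
\end{lemma}

\begin{proof}
  Let $\rho_n$ and $g_n$ be the ratio and the orthogonal part of
  $\Theta_n$. The balls $\Theta_n^{-1}(B_n)$ have radii tending to
  infinity, and their boundaries meet $E$. Passing to a subsequence, we
  may assume that $g_n\to g$ and that these balls eventually contain each
  compact subset of some open half-space $H$. In $\Theta_n^{-1}(B_n)$ we
  have $\Theta_n^*\sigma_n=0$ and
  \[
    |\nabla(k\circ g_n)*\Theta_n^*\sigma_n|\le C\rho_n.
  \]
  The tails of these integrals are uniformly small, so $\lambda$ and
  $\nabla(k\circ g)*\lambda$ vanish in $H$. By Lemma \ref{lem:half},
  applied to $k\circ g$, and by (W2), a non-zero homogeneous polynomial
  vanishes in all the directions of $\WF(\lambda)$. These directions
  include an orthogonal image of $\Gamma$, so Lemma \ref{lem:cone}
  applies.
\end{proof}

\begin{lemma} \label{lem:finite}
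  Suppose that $d\ge2$, $t$ is not an integer, $k$ is local on $E$, and
  $E$ is not cylindrical. Then $\bigcup_{\omega\in\Omega}\TT_\omega(R)$
  is finite for every $R$.
\end{lemma}

\begin{proof}
  Assume that the union is infinite for some $R$, which we take so large
  that $U\subset B(0,R)$. Choose $\omega^n\in\Omega$ and pairwise
  distinct maps $\Psi_n\in\TT_{\omega^n}(R)\setminus\{\id\}$, $n\ge1$.
  After passing to a subsequence, we can enumerate
  \[
    \TT_{\omega^n}(R+1)=\{\Phi_{n,1},\ldots,\Phi_{n,M}\}
  \]
  without repetitions, so that $\Phi_{n,1}=\id$, $\Phi_{n,2}=\Psi_n$, and
  each $\Phi_{n,j}$ converges to a similarity as $n\to\infty$. Let $X_n$
  be the union of the sets $\Phi_{n,j}(E)\cup\Phi_{n+1,j}(E)$ over those
  $j$ for which $\Phi_{n,j}\ne\Phi_{n+1,j}$. This compact set meets
  $B(0,R)$. By \eqref{eq:tiles} it misses $U$, and the measure
  $\sigma_n=\mu_{\omega^n}-\mu_{\omega^{n+1}}$ vanishes in
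  $B(0,R+1)\setminus X_n$.

  Move the ball $B_0$ along a segment towards a point of
  $X_n\cap B(0,R)$, and stop when its closure first meets $X_n$. We get a
  ball $B_n$ and a point $p_n\in\partial B_n\cap X_n$. The measure
  $\sigma_n$ vanishes in the connected open set swept out by the ball.
  Hence $\sigma_n=0$ and $\nabla k*\sigma_n=0$ in $B_n$, by
  \eqref{eq:local}.

  For some $j$ the maps $\Phi_{n,j}$ and $\Phi_{n+1,j}$ are different and
  can be named $\Phi$ and $\Phi'$ so that $p_n\in\Phi(E)$. If
  $\Phi=\Phi_{n+1,j}$, we change the sign of $\sigma_n$. Let $\iii$ be an
  address of $\Phi^{-1}(p_n)$, and for $m\ge0$ put
  \[
    \Theta_{n,m}=\Phi\circ\fii_{\iii|_m},\qquad
    \gamma_{n,m}=\fii_{\iii|_m}^{-1}\circ\Phi^{-1}\circ\Phi'\circ
    \fii_{\iii|_m}.
  \]
  Then $p_n\in\Theta_{n,m}(E)$, and \eqref{eq:osc} and \eqref{eq:tiles}
  give
  \begin{equation} \label{eq:diff}
    \Theta_{n,m}^*\sigma_n=\mu-\HH^t|_{\gamma_{n,m}(E)}\qquad
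    \text{in }U\cap\gamma_{n,m}(U).
  \end{equation}
  Observe that $\gamma_{n,0}\ne\id$ and $\gamma_{n,0}\to\id$.

  Let $N$ be as in Lemma \ref{lem:discrete}(b). We claim that along some
  sequence of pairs $(n,m)$ with $m\to\infty$, the maps $\gamma_{n,m}$
  belong to $N$ and converge to some $\gamma\ne\id$. Choose an open
  neighbourhood $N_0\subset N$ of the identity with
  $\fii_i^{-1}N_0\fii_i\subset N$ for all $i\in I$, and discard the
  finitely many $n$ with $\gamma_{n,0}\notin N_0$. Suppose first that for
  every $n$ there is a least $m_n$ with $\gamma_{n,m_n}\notin N_0$. These
  maps lie in the compact set $N\setminus N_0$, and $m_n\to\infty$
  because $\gamma_{n,0}\to\id$. This gives the claim. Otherwise there is
  $n$ such that $\gamma_{n,m}\in N_0$ for all $m$. Then $\gamma_{n,0}$ is
  not a translation, since its conjugates would be unbounded. The linear
  parts of the maps $\gamma_{n,m}$ are orthogonally conjugate, so they
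  stay at a fixed positive distance from the identity. The claim follows
  again.

  Along a further subsequence, $\Theta_{n,m}^*\sigma_n$ converges weakly
  to a measure $\lambda$, and by \eqref{eq:diff} we have
  $\lambda=\mu-\HH^t|_{\gamma(E)}$ in $B_0\subset U\cap\gamma(U)$. By the
  choice of $N$, some point of $B_0$ belongs to exactly one of the
  compact sets $E$ and $\gamma(E)$. Near that point $\lambda$ equals
  $\mu$ or $-\HH^t|_{\gamma(E)}$. Lemma \ref{lem:boundary} now says that
  $E$ is cylindrical, contrary to the assumption.
\end{proof}

\begin{theorem} \label{thm:rigid}
  If an analytic kernel $k\not\equiv0$ is local on $E$, then $E$ is
  cylindrical.
\end{theorem}

\begin{proof}
  Suppose that $E$ is not cylindrical. Since $E$ is nowhere dense, there
  is a ball $D\subset U\setminus E$ with a point
  $z\in\partial D\cap E\cap U$. Let $\iii$ be an address of $z$, and put
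  \[
    \eta^m=\omega^0\iii|_m,\qquad D_m=\fii_{\iii|_m}^{-1}(D).
  \]
  The ball $D_m$ misses $E_{\eta^m}$, its boundary meets $E$, and its
  radius tends to infinity. So the union of any infinite family of these
  balls contains an open half-space. On the other hand, each
  $E_{\eta^m}$ is similar to $E_{\omega^0}$, and by \eqref{eq:nohalf} it
  is not contained in a half-space. We distinguish three cases.

  \emph{Case 1: $t\le d-1$.} By what was just said, the sets
  $E_{\eta^m}$ are not all equal. Choose $\omega,\eta\in\Omega$ and
  $p\in E_\omega\setminus E_\eta$, and put $X=E_\omega\cup E_\eta$.

  The complement of $X$ is connected. Indeed, $X$ has locally finite
  $\HH^{d-1}$-measure, so by Federer's criterion every component $W$ of
  the complement has locally finite perimeter. By De Giorgi's structure
  theorem, the perimeter measure is the restriction of $\HH^{d-1}$ to a
  subset of $X$ which is covered, up to a null set, by countably many
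  $C^1$ hypersurfaces; see \cite[Sections 5.7 and 5.11]{eg} for both
  results. This measure is zero, trivially if $t<d-1$ and by
  \eqref{eq:mattila} if $t=d-1$. So the indicator of $W$ is constant
  almost everywhere, and there is no other component.

  Let $\sigma=\mu_\omega-\mu_\eta$. Since $\sigma$ vanishes near the
  origin and $t<d$, the potential
  \[
    u(x)=\int\bigl[k(x-y)-k(-y)\bigr]\,d\sigma(y)
  \]
  is locally integrable. It is analytic outside $X$, and its gradient
  vanishes in $B_0$. Hence $u$ is constant almost everywhere. If
  $\psi\in C_c^\infty(\R^d)$ equals $1$ near $p$, then $k*(\psi\sigma)-u$
  is smooth near $p$, and therefore so is $k*(\psi\sigma)$. The latter
  differs from $\widehat k(D)(\psi\sigma)$ by a smooth function. As
  $\psi\sigma=\mu_\omega$ near $p$, it follows from (W3) and
  \eqref{eq:wf} that $\widehat k$ vanishes on $\Gamma$. This contradicts
  Lemma \ref{lem:cone}.

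  \emph{Case 2: $d\ge2$ and $d-1<t<d$.} Fix $R$ with
  $\overline U\subset B(0,R)$. By Lemma \ref{lem:finite}, the family
  $\TT_{\eta^m}(R)$ is the same for infinitely many $m$, and we consider
  only these $m$. Put
  \[
    \nu_m=\sum_{\Phi\in\TT_{\eta^m}\setminus\TT_{\eta^m}(R)}
    \HH^t|_{\Phi(E)},\qquad F_m=\spt\nu_m.
  \]
  Then $F_m$ is the locally finite union of the sets $\Phi(E)$ in the
  sum, and it misses $B(0,R)$. Let $W_m$ be the component of
  $\R^d\setminus F_m$ containing $B(0,R)$. Clearly $D_m\subset W_m$. If
  all the sets $W_m$ were equal, they would contain an open half-space.
  Then $E_{\eta^m}$, being the union of $F_m$ and a compact set, would
  lie in a half-space. Hence $W_l\not\subset W_m$ for some $l$ and $m$.

  There is thus a path in $W_l$ from the origin to $F_m$. Move a ball
  along this path, taking it so small that its closure always misses
  $F_l$ and initially misses $F_m$. Stop when the closure first meets
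  $F_m$. We get a ball $B$ and a point $p\in\partial B\cap F_m$. Both
  $\nu_m$ and $\nu_l$ vanish in the open set swept out, and
  $\nu_m-\nu_l=\mu_{\eta^m}-\mu_{\eta^l}$. So \eqref{eq:local} gives
  \[
    \nabla k*\nu_m=\nabla k*\nu_l\qquad\text{in }B.
  \]
  The right-hand side is bounded, because $\overline B$ misses $F_l$.
  Choose a map $\Phi$ in the sum defining $\nu_m$ with $p\in\Phi(E)$, let
  $\jjj$ be an address of $\Phi^{-1}(p)$, and set
  $\Theta_n=\Phi\circ\fii_{\jjj|_n}$. Then $\Theta_n^*\nu_m=\mu$ in $U$
  for all $n$. We apply Lemma \ref{lem:boundary} along a weakly
  convergent subsequence, with $\sigma_n=\nu_m$ and $B_n=B$, and reach a
  contradiction.

  \emph{Case 3: $d=1$.} Here $0<t<1$, and $k(x)=c_\pm|x|^{-t}$ for
  $\pm x>0$. After a reflection we may assume that $c_+\ne0$. Let
  $\omega,\eta\in\Omega$, and let $\sigma_-$ and $\sigma_+$ be the
  restrictions of $\mu_\omega-\mu_\eta$ to $(-\infty,-\delta]$ and
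  $[\delta,\infty)$. Condition \eqref{eq:local} reads
  \[
    c_+\int(x-y)^{-t-1}\,d\sigma_-(y)=c_-\int(y-x)^{-t-1}\,d\sigma_+(y),
    \qquad|x|<\delta.
  \]
  The left-hand side extends holomorphically to
  $\mathbb C\setminus(-\infty,-\delta]$, and the right-hand side to
  $\mathbb C\setminus[\delta,\infty)$. So the left-hand side is entire
  and has no jump across the real axis. Let $x_-^s$ denote the function
  equal to $|x|^s$ for $x<0$ and to zero for $x>0$. Since
  \[
    (x+i0)^{-t}-(x-i0)^{-t}=-2i\sin(\pi t)\,x_-^{-t},
  \]
  we get $(x_-^{-t})'*\sigma_-=0$. Convolution is associative for
  distributions with support bounded above, and
  $x_-^{t-1}*(x_-^{-t})'$ is a non-zero multiple of the Dirac mass. Hence
  $\sigma_-=0$, that is, all the blow-ups agree in $(-\infty,-\delta)$.
  We may choose $D$ to be a gap of $E$ with $z$ as its right end point.
  Then the intervals $D_m$ cover $(-\infty,\min E)$, and so every blow-up
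  is bounded below. This contradicts \eqref{eq:nohalf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose that $E$ is not cylindrical, so that $t<d$, and let
  $k\not\equiv0$. Passing to the real or imaginary part, we may assume
  that $k$ is real. By Theorem \ref{thm:rigid} it is not local on $E$,
  and by Lemma \ref{lem:local} we have $T_k^*1=\infty$ almost everywhere.
  In particular $T_k$ is not bounded.

  If $E$ is cylindrical, Lemma \ref{lem:discrete}(a) provides $\omega$
  and $v\ne0$ with $E_\omega+\R v=E_\omega$. The measure $\mu_\omega$ is
  then invariant under reflection in every hyperplane orthogonal to $v$.
  Let $k(x)=\langle x,v\rangle|x|^{-t-1}$. Its smooth radial truncations
  at zero and at infinity are antisymmetric Calder\'on--Zygmund kernels
  with uniform constants, and by the reflection symmetry their
  convolutions with $\mu_\omega$ vanish. The $T(1)$ theorem for Ahlfors
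  regular measures \cite{djs} shows that the corresponding operators are
  uniformly bounded on $L^2(\mu_\omega)$. Sharp and smooth truncations
  differ by at most a multiple of the Hardy--Littlewood maximal function.
  Since $\mu=\mu_\omega|_E$, the operator $T_k$ is bounded.
\end{proof}

\begin{remark}
  Analyticity cannot be weakened to smoothness. If $E\subset\R^2$ is
  generated by homotheties with disjoint pieces and $t<1/2$, then the
  directions determined by pairs of points of $E$ form a compact set of
  dimension at most $2t<1$. Any smooth homogeneous kernel supported in a
  complementary cone gives the zero operator. We also note that for a
  cylindrical set the theorem exhibits one bounded operator, and does not
  describe all of them.
\end{remark}

\end{document}
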